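\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Log}{\mathcal{L}og^{\vee}}
\newcommand{\spe}{\mathrm{sp}}
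\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title{The Picard--Lefschetz Formula over the Motivic Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish a Picard--Lefschetz formula in the stable motivic homotopy category, over an arbitrary noetherian base of finite dimension and with no prime inverted. The nearby cycles of a split node of odd dimension are the cofibre of a single map $a+[t]b$. Here $a$ and $b$ depend only on the special fibre, and $[t]$ is the Milnor--Witt symbol of the smoothing parameter. The formula extends to families of nodes and to homogeneous singularities. In even dimension the symbol disappears.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper proves the Picard--Lefschetz formula with coefficients in the motivic sphere spectrum. Azouri and Jacobsen~\cite{AJ} compute the variation of a quasi-homogeneous singularity in rational motives, over a field of characteristic different from $2$. We determine the nearby cycles themselves, with their monodromy, before any torsion or quadratic information has been discarded. The base may have mixed characteristic or characteristic $2$, and the residue characteristics are not inverted.

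We begin with the setting. Fix a noetherian scheme $S$ of finite dimension and a function $t$ on $S$. Let $i\colon Z\to S$ be the zero scheme of $t$, and let $j\colon U\to S$ be its complement. For a family $f\colon X\to S$, write $X_\sigma$ and $X_\eta$ for the parts over $Z$ and $U$. For $E\in\SH(U)$, put
\[
\Psi_f(E):=i^*j_*f_\eta^*E\in\SH(X_\sigma),\qquad \chi E:=i^*j_*E\in\SH(Z).
\]
They are related by a specialization map $\spe\colon f_\sigma^*\chi E\to\Psi_f(E)$.

With rational coefficients, Ayoub's unipotent nearby cycles are the case $E=\Log$, and his operator $N$ is induced by a map $\Log\to\Log(-1)$. The logarithm of monodromy has denominators, so it is not the right object to compute integrally. We compute instead the whole functor $E\mapsto\Psi_f(E)$. This retains every monodromy operation that acts through $E$. Besides $N$, these include the action of the Galois group of any finite \'etale cover of $U$, tame or wild.

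Let $\G$ be the suspension spectrum of $(\Gm,1)$. The unit $t$ defines a symbol $[t]\colon\G^{-1}\to\one$ in $\SH(U)$, hence an operator
\[
[t]\colon \G^{-1}\otimes\chi E\to\chi E .
\]
We call $f$ \emph{hyperbolic} along $c\colon C\to X_\sigma$ if it is smooth away from $C$ and, transversally to $C$, is given by an equation
\[
\langle x,y\rangle=t,
\]
where $x$ and $y$ are sections of a vector bundle $\V$ and of its dual (Def.~\ref{def:hyp}). Split nodes of odd dimension and semistable families with two branches are examples. Let $\Pi^\circ$ be the locus $\{x=0,\ y\neq0\}$. Here is the main result.

\begin{thm}[The general Picard--Lefschetz formula, \S\,\ref{sec:proof}]\label{thm:main}
Let $f$ be hyperbolic along $C$. There are maps
\[
a\colon c_*\Sigma^{-\V}\one\to\one,\qquad b\colon c_*\Sigma^{-\V}\one\to\G^{-1}
\]
in $\SH(X_\sigma)$, depending only on the restriction of $(\V,x,y)$ to the special fibre, and a cofibre sequence
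\[
c_*\Sigma^{-\V}\one\otimes f_\sigma^*\chi E
\xrightarrow{\ a+[t]b\ } f_\sigma^*\chi E
\xrightarrow{\ \spe\ }\Psi_f(E),
\]
natural in $E\in\SH(U)$. The map $b$ is the boundary along $C$ of the fundamental class of $\Pi^\circ$.
\end{thm}

The family thus enters only through the symbol $[t]$, and the coefficient $b$ of this symbol plays the role of the vanishing cycle. Rationally we recover $N$, up to sign, as the composite of $b$ with the two other maps of the cofibre sequence (Cor.~\ref{cor:N}).

\begin{rmk}
After a ramified base change, a homogeneous singularity of invertible degree has a hyperbolic blowup. Its nearby cycles are then given by a formula of the same shape, in which $b$ factors through a projective hypersurface (Thm.~\ref{thm:hom}). This is the integral counterpart of the main theorem of~\cite{AJ}.
\end{rmk}

\paragraph{Proof strategy.}
There are two reductions. In \S\,\ref{sec:first} we compare a conical singularity with its affine model. This computes the stalk of $\Psi_f(E)$ at the singular point, for every $E$. In the hyperbolic case the outcome is an object $\cR$, built from the section $x$ alone, such that $\cR\otimes\chi E$ and $\Psi_f(E)$ agree along $C$.

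It remains to see how this stalk is attached to the smooth part. In \S\,\ref{sec:second} we factor the comparison map through the universal family $\V\oplus\V^\vee\to\Aff^1$. The attaching map is then a single class with values in the cohomology $\one\oplus\G^{-1}$ of $\Gm$. Its two components are $a$ and $b$, and the second summand acts on $\chi E$ through $[t]$. The argument uses neither resolution of singularities, nor absolute purity, nor any vanishing of motivic cohomology.

\paragraph{Quadratic singularities.}
A \emph{split node} of dimension $n$ is a singularity modelled, Nisnevich locally, on the origin of
\begin{equation}\label{eq:nodes}
\sum_{k=1}^m x_ky_k=t\quad(n=2m-1),\qquad
\sum_{k=1}^m x_ky_k+z(z-t)=0\quad(n=2m).
\end{equation}
In a flat, generically smooth family over a henselian trait, every ordinary quadratic point takes one of these forms after a finite extension of the trait, in every characteristic~\cite[Exp.~XV, 1.3.2]{SGA7}. The parameter $t$ need not be a uniformizer.

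\begin{thm}[The quadratic Picard--Lefschetz formula, \S\,\ref{sec:quad}]\label{thm:quad}
Let $f$ be smooth except for a split node $o$ of dimension $n$. If $n=2m-1$, then, naturally in $E$,
\[
\Psi_f(E)\simeq\cofib\bigl(a+[t]b\colon o_*(\Sph^{-2m,-m}\otimes\chi E)\to f_\sigma^*\chi E\bigr).
\]
If $n=2m$, then, naturally in $E$,
\[
\Psi_f(E)\simeq\cofib\bigl(b\colon o_*\Sph^{-2m-1,-m}\to\one\bigr)\otimes f_\sigma^*\chi E .
\]
In both cases $b$ is the boundary of the fundamental class of a punctured maximal linear subspace of the quadratic cone.
\end{thm}

In even dimension, then, the monodromy of a split node is trivial already over the sphere. In odd dimension we determine all integral relations among the vanishing cycles in motivic cohomology: they are exactly those given by algebraic cycles through the nodes (Cor.~\ref{cor:rel}).

\begin{rmk}
We do not prove that every topological relation among vanishing cycles is motivic. With rational coefficients this is a case of the Hodge conjecture. Also, the closed formula requires a hyperbolic or split form. For non-split forms, and for cones of degree divisible by a residue characteristic, we obtain only the less explicit gluing description of Thm.~\ref{thm:cone}.
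\end{rmk}

\paragraph{Historical context.}
Deligne carried the formula of Picard and Lefschetz over to \'etale cohomology~\cite[Exp.~XV]{SGA7}, and Illusie removed the transcendental step from the proof~\cite{Il}. The passage to an affine model in \S\,\ref{sec:first} follows Deligne. The use of a semistable model in \S\,\ref{sec:hom} follows~\cite{Il,AJ}. Motivic nearby cycles are due to Ayoub~\cite{Ay1,Ay2}, and the rank one case of Prop.~\ref{prop:key} is a form of his theorem on restriction to a branch~\cite[\S\,3.3]{Ay1}.

In motivic homotopy theory, Euler characteristics of nearby cycles were computed in~\cite{LPS,Az}. The object $i^*j_*\one$ for a normal crossing divisor is described, without monodromy, in~\cite{DDO}. That split affine quadrics of even dimension are motivic spheres was shown in~\cite{ADF}, and we reprove the stable statement that we need. Consani and Kim represent the cohomological monodromy of a node by an algebraic cycle~\cite{CK}. Our class $a$ is analogous to the cosection localized Euler class of Kiem and Li~\cite{KL}.

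\section{Preliminaries}

\subsection{Notations and conventions}

Schemes are noetherian of finite dimension, and families are separated and of finite type. We keep the letters $i$ and $j$ for their base changes. We write $\Sph^{p,q}=\G^{\otimes q}[p-q]$, and $\Sigma^{\V}$ for the Thom twist by a vector bundle. For $p\colon Y\to B$ we put $h(Y)=p_*\one$ and $\tilde h(Y)=\cofib(\one\to h(Y))$. The base $B$ will be clear from the context.

A \emph{Nisnevich neighbourhood} of a closed subscheme $C\subset X$ is an \'etale map $W\to X$ which is an isomorphism over $C$. A map in $\SH(X)$ is \emph{invertible along} a subscheme if its pullback to that subscheme is invertible.

\subsection{Motivic spectra}

We regard $\SH$ as a system of stable $\infty$-categories and use the following properties; see~\cite[Ch.~1--2]{Ay1}, \cite[Ch.~2]{CD} and~\cite{Ho}.
\begin{enumerate}
\item \emph{Base change.} Pushforward commutes with smooth pullback. Proper pushforward commutes with every pullback and satisfies the projection formula. So does the left adjoint $p_\sharp$ of a smooth pullback $p^*$. Every pushforward commutes with tensoring by a dualizable object from its target.
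\item \emph{Localization.} For a closed immersion $c$ with open complement $\omega$, there are cofibre sequences $\omega_!\omega^*\to\mathrm{id}\to c_*c^*$ and $c_*c^!\to\mathrm{id}\to\omega_*\omega^*$.
\item \emph{Homotopy invariance.} If $p$ is a Zariski locally trivial bundle of affine spaces, or an $\Aff^1$-homotopy equivalence over its target, then $K\simeq p_*p^*K$.
\item \emph{Relative purity.} Let $e\colon P\to M$ be a closed immersion of smooth $B$-schemes with normal bundle $\nu$, and let $K\in\SH(B)$. Then $e^!K_M\simeq\Sigma^{-\nu}K_P$. This is compatible with base change in $B$ and with composition of immersions.
\end{enumerate}
The proofs apply verbatim to any six-functor formalism with these properties, such as the rational \'etale motives $\DA$. By (1) and (2), the space of maps $c_*M\to G$ does not change when $X$ is replaced by a Nisnevich neighbourhood of $C$. We call this \emph{excision}.

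In (4), suppose that $\nu$ is identified with the restriction of a virtual bundle $\xi$ on $M$. The \emph{fundamental class} of $P$ is then the composite
\[
[P]\colon\Sigma^{-\xi}\one\to e_*\Sigma^{-\nu}\one\simeq e_*e^!\one\to\one .
\]

\begin{defn}
Let $c$ and $\omega$ be as in (2). The \emph{boundary} of a map $\varphi\colon\omega^*F\to\omega^*G$ is
\[
\partial\varphi\colon c_*c^*F[-1]\to\omega_!\omega^*F\xrightarrow{\omega_!\varphi}\omega_!\omega^*G\to G .
\]
\end{defn}

This is the obstruction to extending $\varphi$ across $C$. It is natural in $F$ and $G$, and it commutes with pullback.

\begin{lem}\label{lem:boundary}
Let $\varphi\colon F\to P$ and $u\colon G\to P$ be maps, with $\omega^*u$ invertible. The map $F[-1]\to P[-1]\to\fib(u)$ factors uniquely through $c_*c^*F[-1]$, and the composite $c_*c^*F[-1]\to\fib(u)\to G$ is the boundary of $(\omega^*u)^{-1}\omega^*\varphi$.
\end{lem}

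\begin{proof}
The object $\fib(u)$ is supported on $C$, which gives the first claim. By adjunction there is a commutative diagram
\[
\begin{tikzcd}
0\ar[r]\ar[d]&\omega_!\omega^*F\ar[r]\ar[d]&G\ar[d,"u"]\\
F\ar[r,equal]&F\ar[r,"\varphi"]&P .
\end{tikzcd}
\]
Its vertical fibres are $F[-1]\to c_*c^*F[-1]\to\fib(u)$. The right square gives the second claim.
\end{proof}

\subsection{The symbol of a unit}\label{sec:symbol}

Let $p\colon\V\to B$ be a vector bundle, and let $v$ be the inclusion of the complement of the zero section. Purity gives a cofibre sequence
\begin{equation}\label{eq:gysin}
0_*\Sigma^{-\V}\one\to\one\to v_*\one .
\end{equation}
Hence $v_*\one$ commutes with base change in $B$, and $h(\V\setminus0)$ is dualizable. The restriction $p_*\to0^*$ is invertible on the first two terms of~\eqref{eq:gysin}, so
\begin{equation}\label{eq:link}
h(\V\setminus0)=p_*v_*\one\xrightarrow{\ \sim\ }0^*v_*\one .
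\end{equation}

For the trivial line bundle, write $\cJ:=v_*\one\in\SH(\Aff^1)$. A unit $u$ on a scheme defines a pointed map $S^0\to\Gm$. Twisting its stabilization gives the symbol $[u]\colon\G^{-1}\to\one$ of~\cite{Mo}. The symbol of the coordinate on $\Gm$ is adjoint to a map $\G^{-1}\to\cJ$. Together with the unit map, it gives
\begin{equation}\label{eq:split}
\one\oplus\G^{-1}\to\cJ .
\end{equation}
This is invertible at the origin, by~\eqref{eq:link} and the splitting $\Sigma^\infty_+\Gm\simeq\one\oplus\G$. We identify $\Sigma^{-\OO}\one[1]$ with $\G^{-1}$ by comparing~\eqref{eq:gysin} and~\eqref{eq:split}.

\subsection{Nearby cycles}\label{sec:nearby}

For a family $f$ and $E\in\SH(U)$, we abbreviate
\[
J:=f^*j_*E,\qquad J':=j_*f_\eta^*E .
\]
The base change map $J\to J'$ is invertible where $f$ is smooth. Its restriction to $X_\sigma$ is $\spe$.

We make repeated use of the following observation. Consider a diagram in $\SH(X)$ with initial vertex $J$, all of whose arrows are invertible on $X_\eta$. The functor $j_*j^*$ turns it into the constant diagram with value $J'$. The unit $\mathrm{id}\to j_*j^*$ therefore provides maps from all vertices to $J'$, coherently compatible with the diagram. We call these the \emph{canonical maps}. They are natural in $E$ if the diagram is.

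For instance, put $\cA:=t^*\cJ\in\SH(S)$. There is a canonical map
\begin{equation}\label{eq:action}
\mathrm{act}\colon\cA\otimes j_*E\to j_*E .
\end{equation}
Its composite with the pullback of~\eqref{eq:split} is $(\mathrm{id},[t])$, since maps to $j_*E$ are determined on $U$. Thus $i^*\cA\simeq\one\oplus\G^{-1}$, and the two summands act on $\chi E$ by the identity and by $[t]$.

\subsection{Hyperbolic families}

Let $Q_t\subset\Aff_S^{2m}$ be the hypersurface $\sum x_ky_k=t$, where $m\ge1$.

\begin{defn}\label{def:hyp}
A family $f$ is \emph{hyperbolic of rank $m$} along a closed subscheme $C\subset X_\sigma$ if it is smooth outside $C$ and comes with the following data on a Nisnevich neighbourhood of $C$: a vector bundle $\V$ of rank $m$, a section $x$ of $\V$ and a section $y$ of $\V^\vee$, such that
\begin{enumerate}
\item $\langle x,y\rangle=t$, and $C$ is the zero scheme of $(x,y)$;
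\item near each point of $C$, for some trivialization of $\V$, the morphism $(x,y)$ to $Q_t$ is smooth.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex:ss}
Let $S$ be a trait with uniformizer $t$. Let $X$ be regular and flat over $S$, with smooth generic fibre. Suppose $X_\sigma=D+D'$, where $D$ and $D'$ are smooth divisors meeting transversally in a smooth subscheme $C$. Take $\V=\OO(D')$, let $x$ be its canonical section, and put $y=t/x$. The scheme $Q_t$ is regular at the origin, with parameters $x$ and $y$. These form a regular sequence on $X$ along $C$, so the morphism to $Q_t$ is flat there. Its fibre $C$ is smooth. Hence $f$ is hyperbolic of rank one.
\end{ex}

\section{First reduction: to an affine model}\label{sec:first}

In this section we express the stalk of $\Psi_f(E)$ at a singular point through the cohomology of an affine hypersurface.

\subsection{Conical singularities}

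\begin{defn}
A \emph{conical model} is a hypersurface $g\colon Q=\{P=0\}\to S$ in $\Aff_S^{n+1}$, smooth over $U$, such that
\begin{enumerate}
\item the part $F$ of highest degree of $P$ has positive degree and defines a hypersurface $Q_\infty\subset\PP_S^n$, smooth of relative dimension $n-1$;
\item $P\equiv F$ modulo $t$.
\end{enumerate}
We write $o\colon Z\to Q_\sigma$ for the vertex of the cone $Q_\sigma$, and $\omega$ for the inclusion of its complement.
\end{defn}

Both hypersurfaces in~\eqref{eq:nodes} are conical models. So is $\{q=t\}$, for any non-degenerate quadratic form $q$.

Let $\iota\colon Q\to\bar Q$ be the inclusion into the projective hypersurface defined by homogenizing $P$. The scheme $\bar Q$ is smooth over $S$ outside the vertex. Write $e\colon Q_\infty\to\bar Q$ and $p\colon Q_\infty\to S$, and put $\mathcal L:=p_*e^*\iota_*\one$. By purity, for $K\in\SH(S)$ we have
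\begin{equation}\label{eq:infty}
\iota_*g^*K\simeq\cofib\bigl(e_*\Sigma^{-\OO(1)}K\to K\bigr),
\end{equation}
compatibly with base change. In particular, $\mathcal L$ is dualizable and $p_*e^*\iota_*g^*K\simeq\mathcal L\otimes K$. Also $g_{\eta*}g_\eta^*E\simeq h(Q_\eta)\otimes E$. Restriction to $Q_\infty$ defines a map $\rho\colon h(Q_\eta)\to j^*\mathcal L$.

\begin{thm}\label{thm:cone}
For a conical model $g$, the base change and restriction maps
\begin{equation}\label{eq:stalk}
\chi\bigl(h(Q_\eta)\otimes E\bigr)=i^*g_*J'\to g_{\sigma*}\Psi_g(E)\to o^*\Psi_g(E)
\end{equation}
are invertible. There is a cartesian square, natural in $E$,
\[
\begin{tikzcd}[column sep=large]
\Psi_g(E)\ar[r]\ar[d]&\omega_*\omega^*g_\sigma^*\chi E\ar[d]\\
o_*\chi\bigl(h(Q_\eta)\otimes E\bigr)\ar[r,"\chi(\rho\otimes E)"]&o_*(i^*\mathcal L\otimes\chi E).
\end{tikzcd}
\]
\end{thm}

By excision, the same square computes $\Psi_f(E)$ for every family that shares with $Q$ a Nisnevich neighbourhood of the vertex and is smooth elsewhere.

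\begin{proof}
Since $\bar Q$ is proper, the first map of~\eqref{eq:stalk} is invertible as soon as $\iota_*J'$ commutes with restriction to the special fibre. This is a local question near $Q_\infty$. There $J'=g^*j_*E$, and~\eqref{eq:infty} applies.

The restriction $g_{\sigma*}\to o^*$ is invertible on objects supported at the vertex. It is invertible on objects $g_\sigma^*K$ too, because scaling contracts $Q_\sigma$ to its vertex. The cofibre of $\spe$ is supported at the vertex, so the second map of~\eqref{eq:stalk} is invertible.

Put $M=\omega_*\omega^*g_\sigma^*\chi E\simeq\omega_*\omega^*\Psi_g(E)$. By localization, $\Psi_g(E)$ is the fibre product of $M$ and $o_*o^*\Psi_g(E)$ over $o_*o^*M$. It remains to identify the map $o^*\Psi_g(E)\to o^*M$. We claim that the two restrictions
\[
o^*M\leftarrow g_{\sigma*}M\to p_{\sigma*}e^*\iota_*M\simeq i^*\mathcal L\otimes\chi E
\]
are invertible. For the left one, the argument of the previous paragraph applies to $M$. For the right one, note that $\bar Q_\sigma\setminus o$ is a line bundle over $Q_{\infty,\sigma}$, with zero section $e$. The argument for~\eqref{eq:link} then applies, with coefficients in $\chi E$.

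Under these identifications, $o^*\Psi_g(E)\to o^*M$ is $i^*$ of the restriction
\[
g_*J'\to p_*e^*\iota_*J'\simeq\mathcal L\otimes j_*E\simeq j_*(j^*\mathcal L\otimes E).
\]
This map is determined on $U$, where it equals $\rho\otimes E$.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $g$ be a conical model and let $H\in\SH(S)$ be dualizable. Suppose $\lambda\colon g_\eta^*j^*H\to\one$ is adjoint to an isomorphism $j^*H\to h(Q_\eta)$. Then the induced map $g^*H\otimes J\to J'$ is invertible at the vertex.
\end{cor}

\begin{proof}
The adjoint map $H\otimes j_*E\to g_*J'=j_*(h(Q_\eta)\otimes E)$ is invertible, as $H$ is dualizable. The stalk in question is obtained from it by applying $i^*$ and composing with~\eqref{eq:stalk}.
\end{proof}

\subsection{The stalk of a hyperbolic family}

For a section $x$ of a vector bundle $\V$, put $\cR:=x^*v_*\one$, with $v$ as in \S\,\ref{sec:symbol}. The unit map $\one\to\cR$ is invertible where $x\ne0$. If $\langle x,y\rangle=t$, this includes the generic fibre. We therefore have a canonical map
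\[
\mu\colon\cR\otimes J\to J' .
\]

\begin{prop}\label{prop:key}
For a hyperbolic family, $\mu$ is invertible along $C$.
\end{prop}

\begin{proof}
The statement is local and is preserved by smooth pullback. So we may take $X=Q_t$, with structure map $g$. Let $H=h(\Aff^m_S\setminus0)$. Pulling back the counit $p^*p_*v_*\one\to v_*\one$ along $x$ gives a map $g^*H\to\cR$. It is invertible at the vertex, by~\eqref{eq:link}.

On the generic fibre this map is adjoint to pullback along
\[
x\colon Q_{t,\eta}\to\Aff_U^m\setminus0 .
\]
Where $x_k\neq0$ we can solve for $y_k$, so this morphism is a locally trivial $\Aff^{m-1}$-bundle. By Cor.~\ref{cor:criterion}, the composite $g^*H\otimes J\to\cR\otimes J\to J'$ is invertible at the vertex. Hence so is $\mu$.
\end{proof}

\section{Second reduction: to a universal class}\label{sec:second}

We now construct the attaching map. The construction makes no reference to a family or to $E$.

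\subsection{The classes $a$ and $b$}

\begin{const}\label{const:theta}
Let $W$ be any scheme with a vector bundle $\V$ of positive rank and sections $x$ of $\V$ and $y$ of $\V^\vee$. Let $c\colon C\to W$ be their common zero scheme, and put $\cA_W:=\langle x,y\rangle^*\cJ$.

Let $\mathbb V$ be the total space of $\V\oplus\V^\vee$, and let $q\colon\mathbb V\to\Aff^1_W$ be the pairing. Write $\kappa$ for the inclusion of $\{q\neq0\}$. The unit maps from $\one$ to $q^*\cJ$ and to $\mathrm{pr}_1^*v_*\one$ are invertible on $\{q\neq0\}$. So both objects map to $\kappa_*\one$, compatibly with the unit maps. Pulling back along $(x,y)\colon W\to\mathbb V$ gives a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\one\ar[r]\ar[d]&\cR\ar[d]\\
\cA_W\ar[r]&\cP,
\end{tikzcd}
\qquad \cP:=(x,y)^*\kappa_*\one .
\end{equation}
Let $K\to K'$ be the induced map of horizontal fibres.

The morphism $q$ is smooth outside the zero section. Hence $\cA_W\to\cP$ is invertible outside $C$, and $K\to K'$ factors uniquely through $c_*c^*K$. By~\eqref{eq:gysin} we have $c^*K\simeq\Sigma^{-\V}\one$. We define
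\[
\theta\colon c_*\Sigma^{-\V}\one\simeq c_*c^*K\to K'\to\cA_W .
\]
If $\langle x,y\rangle=0$, then $\cA_W\simeq\one\oplus\G^{-1}$ by~\eqref{eq:split}, and we write $\theta=(a,b)$.
\end{const}

\begin{lem}\label{lem:bc}
The class $\theta$ commutes with pullback along any morphism $\phi\colon W'\to W$.
\end{lem}

\begin{proof}
The objects $\cR$ and $\cA_W$ commute with pullback, by \S\,\ref{sec:symbol}. The exchange map $\phi^*\cP_W\to\cP_{W'}$ completes these identifications to a morphism of squares~\eqref{eq:square}. It induces a map $\phi^*K'_W\to K'_{W'}$ under $K_{W'}$ and over $\cA_{W'}$. This is all that is needed.
\end{proof}

To describe $b$, let $\mathbb V^\circ$ be the complement of the zero section, and consider
\[
\Pi^\circ=\{x=0\}\ \subset\ N^\circ=\{q=0\}\ \subset\ \mathbb V^\circ .
\]
All three are smooth over $W$. The normal bundle of $\Pi^\circ$ in $N^\circ$ is the kernel of the surjection $y\colon\V\to\OO$. So we have a fundamental class $\Sigma^{\OO-\V}\one\to\one$ on $N^\circ$, which we write as
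\[
[\Pi^\circ]\colon\Sigma^{-\V}\one[1]\to\G^{-1}.
\]
If $\langle x,y\rangle=0$, it pulls back to a class on $W\setminus C$, denoted in the same way.

\begin{prop}\label{prop:b}
If $\langle x,y\rangle=0$, then $b=\partial[\Pi^\circ]$.
\end{prop}

\begin{proof}
Let a bar denote the cofibre of the unit map. Then $\bar\cA_W=\G^{-1}$, $K=\bar\cR[-1]$ and $K'=\fib(\bar\cA_W\to\bar\cP)$. The map $b$ is the composite $c_*c^*\bar\cR[-1]\to K'\to\bar\cA_W$. By Lemma~\ref{lem:boundary}, it is the boundary of the map
\[
\bar\cR\to\bar\cP\simeq\bar\cA_W
\]
on $W\setminus C$.

This map is pulled back from $\mathbb V^\circ$. There it is induced by restriction from the complement of $\Pi^\circ$ to the complement of $N^\circ$. Up to a shift, it is thus the map from the part of $\one$ with supports in $\Pi^\circ$ to the part with supports in $N^\circ$. Since purity is compatible with composition, this is the Gysin map of $\Pi^\circ\subset N^\circ$, twisted by $\G^{-1}$.

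Precomposing it with the restriction $\Sigma^{-\V}\one[1]\to\bar\cR$ gives $[\Pi^\circ]$. This restriction is the identity along $C$, so it does not change the boundary.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fibre $K''$ of $J\to J'$ is supported on $C$. By excision we may assume that $(\V,x,y)$ is defined on all of $X$. Apply Construction~\ref{const:theta} with $W=X$, so that $\cA_X=f^*\cA$. Consider the diagram
\begin{equation}\label{eq:main}
\begin{tikzcd}
K\otimes J\ar[r]\ar[d]&J\ar[r]\ar[d]&\cR\otimes J\ar[d]\\
K'\otimes J\ar[r]\ar[d]&\cA_X\otimes J\ar[r]\ar[d,"f^*\mathrm{act}"]&\cP\otimes J\ar[d]\\
K''\ar[r]&J\ar[r]&J' .
\end{tikzcd}
\end{equation}
The upper right square is~\eqref{eq:square} tensored with $J$. Its arrows, and $f^*\mathrm{act}$, are invertible on $X_\eta$. The maps to $J'$ are the canonical ones of \S\,\ref{sec:nearby}, so the lower right square commutes. The left column consists of the horizontal fibres. The whole diagram is natural in $E$.

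The middle column composes to the identity, and the right column composes to $\mu$. By Prop.~\ref{prop:key}, the composite of the left column is invertible along $C$. As $K'$ and $K''$ are supported on $C$, the composite
\[
c_*c^*K\otimes J\to K'\otimes J\to K''
\]
is an isomorphism. By the lower left square, it identifies $K''\to J$ with $f^*\mathrm{act}\circ(\theta\otimes J)$.

Now restrict to $X_\sigma$. By Lemma~\ref{lem:bc}, the class $\theta$ becomes the class $(a,b)$ of the special fibre. By \S\,\ref{sec:nearby}, the map $\mathrm{act}$ becomes $(\mathrm{id},[t])$. Their composite is $a+[t]b$. The description of $b$ is Prop.~\ref{prop:b}.
\end{proof}

Write $h(C,\V)\in\SH(Z)$ for the pushforward of $\Sigma^{-\V}\one_C$.

\begin{cor}
If $f$ is hyperbolic and proper, there is a natural cofibre sequence
\[
h(C,\V)\otimes\chi E\xrightarrow{\ a+[t]b\ }h(X_\sigma)\otimes\chi E\to\chi\bigl(h(X_\eta)\otimes E\bigr).
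\]
\end{cor}

\begin{proof}
Apply $f_{\sigma*}$, proper base change and the projection formula.
\end{proof}

\begin{rmk}
Let $S$ be a trait with uniformizer $s$, and let $t=us^e$ with $u$ a unit. The relations of Milnor--Witt K-theory~\cite[\S\,3.1]{Mo} give $[t]=[u]+\langle u\rangle e_\epsilon[s]$, where $e_\epsilon=\sum_{k=1}^e\langle(-1)^{k-1}\rangle$. So the thickness $e$ in the classical formula is refined to the quadratic form $\langle u\rangle e_\epsilon$.
\end{rmk}

\subsection{The rational monodromy operator}

Let $S=\Aff^1_k$, with $k$ a field, and work in $\DA$, where $\G^{-1}=\one(-1)[-1]$. We use the following facts from~\cite[\S\S\,10--11]{Ay2}, which are recalled in~\cite[\S\S\,2, 5]{AJ}. There is a fibre sequence
\begin{equation}\label{eq:log}
\one\to\Log\xrightarrow{N}\Log(-1).
\end{equation}
The unit induces $\one\simeq\chi\Log$. The connecting map of~\eqref{eq:log}, restricted along the unit $\one(-1)[-1]\to\Log(-1)[-1]$, is the Kummer map $\pm[t]$.

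Write $\Psi_f\one=\Psi_f(\Log)$. Let $\mathrm{can}\colon\Psi_f\one\to c_*\Sigma^{-\V}\one[1]$ be the third map in the cofibre sequence of Thm.~\ref{thm:main}.

\begin{cor}\label{cor:N}
Let $f$ be hyperbolic. Up to a sign that depends only on conventions, Ayoub's operator $N$ is the composite
\[
\Psi_f\one\xrightarrow{\mathrm{can}}c_*\Sigma^{-\V}\one[1]\xrightarrow{b[1]}\one(-1)\xrightarrow{\spe(-1)}\Psi_f\one(-1).
\]
\end{cor}

\begin{proof}
Regard $a+[t]b$ as an exact functor from $\DA(\Gm)$ to the category of arrows in $\DA(X_\sigma)$. Apply it to $\Log(-1)[-1]\to\one\to\Log$. We obtain a cofibre sequence of arrows, and $N$ is the connecting map between their cofibres.

By the facts above, $\chi$ takes this sequence, up to sign, to the split sequence $\G^{-1}\to\one\oplus\G^{-1}\to\one$. So the sequence of arrows is termwise split. In the middle arrow, the component from the first summand of the source to the second summand of the target is $b$. For a termwise split sequence of arrows, the connecting map of the cofibres is, up to sign, the shift of this off-diagonal component composed with the two structure maps of the cofibres. These are $\mathrm{can}$ and $\spe(-1)$.
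\end{proof}

\section{The formula for a homogeneous singularity}\label{sec:hom}

The next definition adapts the notion of a good singularity from~\cite{AJ}.

\begin{defn}
Let $f$ be smooth outside a section $o\colon Z\to X_\sigma$. A \emph{hyperbolic modification} is a proper map $\pi\colon Y\to X$, invertible over $X\setminus o$, such that $f\pi$ is hyperbolic of rank one, with $(\V,x,y)$ defined on all of $Y$, and $\pi^{-1}(o)=\{y=0\}$ as sets. We put
\[
D=\{y=0\},\qquad D'=\{x=0\},\qquad C=D\cap D',\qquad A=D\setminus C .
\]
\end{defn}

\begin{ex}
Let $X_0$ be regular and flat over a trait with uniformizer $t_0$, and smooth outside a rational point $o$ of the special fibre. Suppose the initial form $F$ of $t_0$ at $o$ has degree $r\geq2$, invertible in the residue field, and defines a smooth projective hypersurface. Let $X$ be the base change along $t^r=t_0$.

Then $X$ is a hypersurface in the regular scheme $X_0\times\Aff^1$, with tangent cone $F=T^r$ at $o$. Let $Y$ be its blowup at $o$. The exceptional divisor $D=V(F-T^r)$ is smooth, so $Y$ is regular. The divisor of $t$ is $D+D'$, where $D'$ meets $D$ in the smooth scheme $C=V(F)$. As $C$ is a Cartier divisor in $D'$, the latter is smooth too. By Example~\ref{ex:ss}, $Y$ is a hyperbolic modification, and $A=\{F=1\}$. For models with two branches in the weighted case, see~\cite{Az}.
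\end{ex}

Localization on $D$ gives a residue map
\[
\alpha\colon\tilde h(A)[-1]\to h(C,\V).
\]
Let $M\in\SH(X_\sigma)$ be the pushforward of $\Sigma^{-\V}\one_{D'}[1]$. Its stalk at $o$ is $h(C,\V)[1]$. On $X_\sigma\setminus o=D'\setminus C$, the section $y$ trivializes $\V$ and so identifies $M$ with $\G^{-1}$. The boundary of this identification is a map
\[
\beta\colon o_*h(C,\V)\to\G^{-1}.
\]

\begin{thm}\label{thm:hom}
Suppose that $f$ has a hyperbolic modification. Then $o^*\Psi_f(E)\simeq h(A)\otimes\chi E$. There is a map $a\colon o_*\tilde h(A)[-1]\to\one$ and a cofibre sequence, natural in $E$,
\[
o_*\bigl(\tilde h(A)[-1]\otimes\chi E\bigr)\xrightarrow{\ a+[t]\,\beta\alpha\ }f_\sigma^*\chi E\xrightarrow{\ \spe\ }\Psi_f(E).
\]
\end{thm}

\begin{proof}
Form $\cR$, $\cP$ and $\mu$ on $Y$. The map $\mu$ is invertible along $C$ by Prop.~\ref{prop:key}. It is invertible along $A$, since there $x\neq0$ and $f\pi$ is smooth. By proper base change, its pushforward $\pi_*\cR\otimes J\to J'$ is invertible at $o$. Near $C$, the morphism $x\colon D\to\Aff^1_Z$ is smooth in a suitable trivialization. So $\cR|_D$ is the pushforward of $\one_A$, and $o^*\pi_*\cR\simeq h(A)$. This proves the first claim.

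By adjunction, \eqref{eq:square} yields a square on $X$ with rows $\one\to\pi_*\cR$ and $\cA_X\to\pi_*\cP$. All its arrows are invertible on $X_\eta$, and the second row is invertible outside $o$. As in Construction~\ref{const:theta}, we get a class $o_*\tilde h(A)[-1]\to\cA_X$. Call its components on the special fibre $a$ and $b'$. Diagram~\eqref{eq:main}, with $\pi_*\cR$ and $\pi_*\cP$ in place of $\cR$ and $\cP$, now gives the required sequence with attaching map $a+[t]b'$.

To find $b'$, let $M_0$ be the restriction of $\cofib(\one\to\pi_*\cR)$ to $X_\sigma$. The natural map $M_0\to M$ is invertible outside $o$, and its stalk at $o$ is $\alpha[1]$. As in the proof of Prop.~\ref{prop:b}, the map $b'$ is the boundary of the Gysin map $M_0\to\G^{-1}$ on $X_\sigma\setminus o$. In rank one, $\Pi^\circ$ is open and closed in $N^\circ$, and this Gysin map is the identification given by $y$. Naturality of the boundary gives $b'=\beta\alpha$.
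\end{proof}

\section{The formula for a quadratic singularity}\label{sec:quad}

The odd-dimensional case is already at hand. For the even-dimensional one we need the cohomology of the model
\[
Q=\Bigl\{\sum_{k=1}^m x_ky_k+z(z-t)=0\Bigr\}\subset\Aff_S^{2m+1}.
\]
It is smooth over $S$ outside the vertex $o=\{x=y=z=t=0\}$. Let $\omega\colon Q^\circ\to Q$ be the complement of the vertex. Put $\Pi=\{x=0,\ z=0\}\simeq\Aff^m_S$ and $\Pi^\circ=\Pi\cap Q^\circ$. The normal bundle of $\Pi^\circ$ in $Q^\circ$ is the kernel of the surjection $(y,-t)\colon\OO^{m+1}\to\OO$. We obtain a class
\[
[\Pi^\circ]\colon\Sph^{-2m,-m}\to\one
\]
on all of $Q^\circ$, including the punctured special fibre.

\begin{lem}[cf.~\cite{ADF}]\label{lem:sphere}
The unit and $[\Pi^\circ]$ induce an isomorphism $\one\oplus\Sph^{-2m,-m}\to h(Q_\eta)$.
\end{lem}

\begin{proof}
By purity and homotopy invariance, there is a cofibre sequence
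\[
\Sph^{-2m,-m}\xrightarrow{[\Pi^\circ]}h(Q_\eta)\to h(Q_\eta\setminus\Pi).
\]
It suffices to show that the unit map of the last term is invertible. The morphism $x\colon Q_\eta\setminus\Pi\to\Aff^m_U$ is smooth. Over $\{x_k\neq0\}$ it is a trivial $\Aff^m$-bundle, as we can solve for $y_k$. Over the origin it is the affine space $\{x=0,\ z=t\}$. Thus $x_\sharp\one\to\one$ is invertible along the origin and along its complement, and hence is invertible. Passing to internal Homs into $\one$ gives $\one\simeq x_*\one$. Therefore $h(Q_\eta\setminus\Pi)\simeq h(\Aff_U^m)\simeq\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
For $n$ odd, apply Thm.~\ref{thm:main} with $\V$ trivial and $C=o$.

Let $n=2m$. By excision we may take $X=Q$. Define $\cR$ by the cocartesian square
\[
\begin{tikzcd}
\omega_!\Sph^{-2m,-m}\ar[r]\ar[d,"{[\Pi^\circ]}"']&\Sph^{-2m,-m}\ar[d,"\lambda"]\\
\one\ar[r]&\cR .
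\end{tikzcd}
\]
Then $\cR=\cofib(\partial[\Pi^\circ])$. The lower arrow is invertible on $Q^\circ$, and there $\lambda$ becomes $[\Pi^\circ]$. The map $\one\oplus\Sph^{-2m,-m}\to\cR$ is invertible at the vertex, because the upper left corner has zero stalk.

Consider the canonical map $\cR\otimes J\to J'$. It is invertible on $Q^\circ$, by smooth base change. It is invertible at the vertex, by Lemma~\ref{lem:sphere} and Cor.~\ref{cor:criterion} with $H=\one\oplus\Sph^{-2m,-m}$. So it is an isomorphism. Fundamental classes and boundaries commute with restriction to the special fibre. This gives the formula, with $b=\partial[\Pi^\circ_\sigma]$.
\end{proof}

We finish with the information that $b$ carries in motivic cohomology. Let $k$ be a perfect field. Let $X_\sigma$ be a $k$-variety of dimension $2m-1\geq3$, smooth except at points $o_1,\dots,o_r$. Suppose each of them shares a Nisnevich neighbourhood with the vertex of the cone $N=\{\sum x_ky_k=0\}$. Let $H^{*,*}$ be the theory represented by the pullback of the integral motivic Eilenberg--MacLane spectrum of $k$. The map $b$ at $o_\nu$ defines a class in $H^{2m-1,m-1}_{o_\nu}(X_\sigma)$. Its image
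\[
\delta_\nu\in H^{2m-1,m-1}(X_\sigma)
\]
is the motivic vanishing cycle at $o_\nu$.

\begin{cor}\label{cor:rel}
The group $H^{2m-1,m-1}_{o_\nu}(X_\sigma)$ is infinite cyclic, generated by $b$. Hence each $m$-dimensional algebraic cycle $\Gamma$ on $X_\sigma$ has an integral local class $\Gamma_\nu$ at each node. We have $\sum n_\nu\delta_\nu=0$ if and only if there is such a cycle with $\Gamma_\nu=n_\nu$ for all $\nu$.
\end{cor}

\begin{proof}
The cone $N$ is contractible, and $H^{p,m-1}(k)=0$ for $p>m-1$. By excision and localization, the boundary map is an isomorphism
\[
\CH^{m-1}(N^\circ)=H^{2m-2,m-1}(N^\circ)\xrightarrow{\ \sim\ }H^{2m-1,m-1}_{o_\nu}(X_\sigma).
\]
The punctured cone $N^\circ$ is the tautological $\Gm$-torsor over a split quadric of dimension $2m-2$. Its Chow ring is that of the quadric modulo the hyperplane class. The middle Chow group of the quadric is free on the classes $l$ and $l'$ of the two rulings, and the multiples of the hyperplane class in it are generated by $l+l'$~\cite[\S\,68]{EKM}. So $\CH^{m-1}(N^\circ)$ is freely generated by $[\Pi^\circ]$, whose boundary is $b$ by Prop.~\ref{prop:b}.

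Let $X_\sigma^\circ$ be the smooth locus. The remaining assertions follow from the exact sequence
\[
\CH^{m-1}(X_\sigma^\circ)\to\bigoplus_\nu H^{2m-1,m-1}_{o_\nu}(X_\sigma)\to H^{2m-1,m-1}(X_\sigma),
\]
whose first map defines the integers $\Gamma_\nu$.
\end{proof}

For the relation between nodes and the Hodge conjecture, see~\cite{Th}.

\begin{thebibliography}{SGA7}

\bibitem[ADF]{ADF} A.~Asok, B.~Doran, J.~Fasel, \emph{Smooth models of motivic spheres and the clutching construction}, Int. Math. Res. Not. (2017).

\bibitem[Ay1]{Ay1} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique, I, II}, Ast\'erisque 314--315 (2007).

\bibitem[Ay2]{Ay2} J.~Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[Az]{Az} R.~Azouri, \emph{Motivic Euler characteristic of nearby cycles and a generalized quadratic conductor formula}, arXiv:2101.02686.

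\bibitem[AJ]{AJ} R.~Azouri, E.~Jacobsen, \emph{The motivic Picard--Lefschetz formula}, arXiv:2510.12762.

\bibitem[CD]{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CK]{CK} C.~Consani, M.~Kim, \emph{The Picard--Lefschetz formula and a conjecture of Kato, the case of Lefschetz fibrations}, arXiv:math/0207059.

\bibitem[DD\O]{DDO} A.~Dubouloz, F.~D\'eglise, P.~A.~{\O}stv{\ae}r, \emph{Stable motivic homotopy theory at infinity}, arXiv:2104.03222.

\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc., 2008.

\bibitem[Ho]{Ho} M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).

\bibitem[Il]{Il} L.~Illusie, \emph{Sur la formule de Picard--Lefschetz}, Adv. Stud. Pure Math. 36 (2002).

\bibitem[KL]{KL} Y.-H.~Kiem, J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).

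\bibitem[LPS]{LPS} M.~Levine, S.~Pepin Lehalleur, V.~Srinivas, \emph{Euler characteristics of homogeneous and weighted-homogeneous hypersurfaces}, Adv. Math. 441 (2024).

\bibitem[Mo]{Mo} F.~Morel, \emph{$\Aff^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[SGA7]{SGA7} P.~Deligne, N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Th]{Th} R.~P.~Thomas, \emph{Nodes and the Hodge conjecture}, J. Algebraic Geom. 14 (2005).

\end{thebibliography}

\end{document}
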